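\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb}

\newtheorem{prop}{Proposition}[section]

\newcommand{\W}{{\mathcal W}}
\newcommand{\cS}{{\mathcal S}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cV}{{\mathcal V}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\K}{{\mathbb K}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\Ad}{\mathop{\rm Ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\gr}{\mathop{\rm gr}\nolimits}
\newcommand{\vac}{|0\rangle}

\begin{document}

\vspace*{15mm}
\begin{center}
{\Large\bf On Zhu's $C_2$-algebra for minimal series $\W$-algebras}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{8mm}

\begin{abstract}
We prove that, outside types $A$ and $C$, the $C_2$-algebra of the $(p,q)$
minimal series $\W$-algebra is strictly larger than Zhu's algebra once $p$ and
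$q$ are large. (Here $q$ is prime to the lacing number.)
When $q$ is a prime larger than $p$ and the Coxeter number, reduction of the
singular vector modulo $q$ gives a matching upper bound.
At these levels the two dimensions agree in types $A$ and $C$, and in general
their ratio tends to the product of the dual Coxeter labels.
\end{abstract}

\section{Introduction}

In his work on the modularity of characters \cite{Zhu}, Zhu attached two
algebras to a vertex operator algebra $V$.
One is the associative algebra $A(V)$, whose simple modules classify those of $V$.
The other is the commutative algebra $R(V)=V/C_2(V)$, where $C_2(V)$ is spanned
by the vectors $a_{(-2)}b$.
There is a surjection $R(V)\to\gr A(V)$, so that $\dim R(V)\ge\dim A(V)$.
Gaberdiel and Gannon \cite{GG} raised the problem of deciding when equality
holds, and called $V$ {\it anomalous} if it does not.
They found that the Virasoro minimal models are not anomalous,
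whereas many lattice algebras are.
Equality was subsequently proved for the integrable affine algebras of
types $A$ and $C$ \cite{FFL,FL}.

The higher rank counterparts of the Virasoro minimal models are the minimal
series $\W$-algebras \cite{FKW}.
Arakawa \cite{Ar15a,Ar15b} proved that both of Zhu's algebras are finite
dimensional in this case, and determined $A(V)$.
Much less is known about $R(V)$.
Equality holds for the $\mathfrak{sl}_2$ parafermions \cite{ALY1}, which belong
to the minimal series of type $A$ \cite{ALY2}.
At the boundary admissible levels there is an explicit description of the
$C_2$-algebra, proposed in \cite{KLS} and proved in the simply laced case by
Arakawa and Yan (see the account in \cite{CE}).
Whether a minimal series $\W$-algebra can be anomalous has, to our knowledge,
remained open.

The purpose of this note is to answer that question.
Outside types $A$ and $C$, all the $(p,q)$ models with $p$ and $q$ large turn out
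to be anomalous, by a factor which can be read off from the Dynkin diagram.
The lower bound comes from counting the monomials below the first relation,
as is done for lattices in \cite{GG}.
To see that the factor is the right one, we take $q$ to be a prime and reduce
modulo $q$. The affine algebra then becomes commutative, and its singular
vector becomes a power of the $q$-curvature of a connection.

\section{Zhu's algebras for the minimal series}

\subsection{Minimal series $\W$-algebras}

Let $\g$ be a complex simple Lie algebra of rank $\ell$, with Weyl group $W$,
Coxeter number $h$, dual Coxeter number $h^\vee$, lacing number $r^\vee$ and
exponents $m_1,\dots,m_\ell$.
We write the highest root and its coroot as
\[
\theta=\sum_{i=1}^\ell a_i\alpha_i,\qquad
\theta^\vee=\sum_{i=1}^\ell a_i^\vee\alpha_i^\vee,
\]
so that $\sum a_i=h-1$ and $\sum a_i^\vee=h^\vee-1$.
The invariant form is normalized by $(\theta,\theta)=2$, and is used to identify
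$\g$ and its Cartan subalgebra with their duals.
If $z$ denotes the index of the coroot lattice in the coweight lattice, then
\cite{Bou}
\begin{equation}
|W|=\prod_{i=1}^\ell(m_i+1)=z\,\ell!\,\prod_{i=1}^\ell a_i .
\label{order}
\end{equation}

Throughout, the level is of the form
\begin{equation}
k=-h^\vee+\frac pq,\qquad p\ge h^\vee,\quad q\ge h,\quad
\gcd(q,p)=\gcd(q,r^\vee)=1.
\label{level}
\end{equation}
The simple principal $\W$-algebra $\W=\W_k(\g)$ is called the $(p,q)$ minimal
series $\W$-algebra. We abbreviate $A=A(\W)$, $R=R(\W)$ and put
\[
n=p-h^\vee+1,\qquad n'=q-h+1,\qquad
\varepsilon=\left(\frac{nn'}{(p-1)(q-1)}\right)^{\ell},\qquad
\gamma=\prod_{i=1}^\ell a_i^\vee .
\]
Note that $\varepsilon\to1$ as $p,q\to\infty$. The values of $\gamma$ are as follows.
\[
\begin{array}{c|ccccccccc}
\g&A_\ell&B_\ell&C_\ell&D_\ell&E_6&E_7&E_8&F_4&G_2\\ \hline
\gamma&1&2^{\ell-2}&1&2^{\ell-3}&24&288&17280&12&2
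\end{array}
\]

Our main result is the following pair of estimates.

\begin{prop}\label{main}
{\rm (i)} For all $p,q$ as in \eqref{level} we have
\[
\dim R\ \ge\ \gamma\,\varepsilon\,\dim A .
\]
{\rm (ii)} Suppose in addition that $q$ is a prime with $q>h$ and $q>n$. Then
\begin{equation}
\dim R\ \le\ \binom{n+\ell-1}{\ell}\prod_{i=1}^\ell\frac{q-m_i}{m_i+1}
\ \le\ \gamma\,\varepsilon^{-1}\dim A .
\label{upper}
\end{equation}
\end{prop}

These estimates have the following consequences.
We count $B_2$ as being of type $C$, and $D_3$ as being of type $A$.

\begin{prop}\label{cor}
{\rm (a)} If $\g$ is not of type $A$ or $C$, then $\W$ is anomalous whenever
$p,q\ge13h$.

\noindent{\rm (b)} If $\g$ is of type $A$ or $C$ and $q$ is as in {\rm (ii)},
then $R\cong\gr A$.

\noindent{\rm (c)} If $p\to\infty$ and $q$ is as in {\rm (ii)}, then
$\dim R/\dim A\to\gamma$.
\end{prop}

For simply laced $\g$, the models with $q=p+1$ are the unitary diagonal cosets
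\cite{ACL}. Thus all but finitely many of these cosets are anomalous for each
$\g$ of type $D$ or $E$.

The first inequality in \eqref{upper} is proved in Section 3.
All the other assertions are derived in the rest of this section.

\subsection{Connection with the Kostant section}

Let $V^k$ be the vacuum module of the affine Lie algebra, with the relations
\[
[x_m,y_l]=[x,y]_{m+l}+km\,(x,y)\,\delta_{m+l,0}\qquad(x,y\in\g),
\]
and let $L_k$ be its simple quotient. We give $x_{-m}$ the degree $m$.
By a theorem of Kac and Wakimoto \cite{KW}, the maximal submodule of $V^k$ is
generated by one singular vector $v$, which is attached to the reflection in the
root $q\delta-\theta$. It has degree $nq$ and $\g$-weight $n\theta$.

We have $R(V^k)=\C[\g]$, where $y_{-1}$ acts as the function $X\mapsto(y,X)$
and the modes $y_{-m}$ with $m\ge2$ act as $0$.
Let $F\in\C[\g]$ be the image of $v$. Then $R(L_k)=\C[\g]/J$, where $J$ is the
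ideal generated by the $\g$-module $U(\g)F$.

Fix Chevalley root vectors $e_\alpha$, with $[e_\alpha,e_{-\alpha}]=\alpha^\vee$,
and let $f=\sum_ie_{-\alpha_i}$.
Let $\g=\bigoplus_j\g_j$ be the grading by height, and put
$\mathfrak b=\g_{\ge0}$, $\mathfrak n=\g_{>0}$.
Choose a graded complement $\mathfrak s$ of $[f,\mathfrak n]$ in $\mathfrak b$.
It has a basis of heights $m_1,\dots,m_\ell$, and it contains $e_\theta$.
The Kostant section $\cS=f+\mathfrak s$ is identified with the quotient of
$f+\mathfrak b$ by the free action of $\exp\mathfrak n$.

Arakawa proved that $\W$ is the Drinfeld--Sokolov reduction of $L_k$ \cite{Ar07},
and that the $C_2$-algebra of the reduction is the Hamiltonian reduction of
$R(L_k)$ \cite{Ar15a,Ar15b}. In our notation this says that
\begin{equation}
R\cong\C[\cS]/I,\qquad I=J|_{\cS}.
\label{R}
\end{equation}

Let $\rho^\vee$ be the sum of the fundamental coweights.
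The multiplicative group acts on $\g$ by
\begin{equation}
u\cdot X=u\,\Ad\rho^\vee(u)\,X .
\label{action}
\end{equation}
This action preserves $\cS$, and makes $\C[\cS]$ a graded polynomial ring with
generators of degrees $m_i+1$.
If $\phi\in U(\g)F$ has weight $\mu$, then
$\phi(u\cdot X)=u^{nq-\mu(\rho^\vee)}\phi(X)$.
Since $\mu(\rho^\vee)\le n\theta(\rho^\vee)=n(h-1)$,
the ideal $I$ is generated in degrees $\ge nn'$.

For positive integers $b_1,\dots,b_\ell$ and $M$, put
\[
N(b;M)=\#\Bigl\{\nu\in\Z_{\ge0}^\ell\ \Big|\ \sum_i b_i\nu_i<M\Bigr\}.
\]
The union of the corresponding unit cubes $\nu+[0,1)^\ell$ contains the simplex
$\{x\ge0,\ \sum b_ix_i<M\}$, and is contained in the simplex
$\{x\ge0,\ \sum b_ix_i<M-1+\sum b_i\}$. Hence
\begin{equation}
\frac{M^\ell}{\ell!\prod b_i}\ \le\ N(b;M)\ \le\
\frac{(M-1+\sum b_i)^\ell}{\ell!\prod b_i}.
\label{volume}
\end{equation}
The monomials of degree less than $nn'$ are linearly independent in $R$.
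By \eqref{order} and \eqref{volume} we obtain
\begin{equation}
\dim R\ \ge\ N(m_1+1,\dots,m_\ell+1;\,nn')\ \ge\ \frac{(nn')^\ell}{\ell!\,|W|}.
\label{lower}
\end{equation}

\subsection{The number of simple modules}

Let ${\sf C}=\{x\mid\alpha_i(x)>0,\ \theta(x)<1\}$ be the fundamental alcove.
Its stabilizer $\Omega$ in the extended affine Weyl group has order $z$.
Consider the pairs $(\lambda/p,\mu/q)$ of points of ${\sf C}$ in which $\lambda$
is an integral weight and $\mu$ is an integral coweight.
There are $N(a^\vee;n)\,N(a;n')$ of them.
According to \cite{Ar15b}, the algebra $A$ is commutative and semisimple, and the
simple $\W$-modules are exactly those listed in \cite{FKW}.
They are in bijection with the orbits of $\Omega$ on these pairs.

The action of $\Omega$ is free.
Indeed, for a positive root $\alpha$ the number
\[
\frac pq\,(\mu,\alpha^\vee)=\frac pq\cdot\frac{2}{(\alpha,\alpha)}\cdot\alpha(\mu)
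\]
is not an integer, because $0<\alpha(\mu)<q$ and $q$ is prime to $pr^\vee$.
So $\lambda/p-\mu/q$ is regular.
An element of $\Omega$ which fixes the pair therefore has trivial linear part,
and is the identity. Consequently
\begin{equation}
\dim A=\frac1z\,N(a^\vee;n)\,N(a;n').
\label{A}
\end{equation}
Using \eqref{order} and \eqref{volume} once more, we find
\begin{equation}
\frac{(nn')^\ell}{\gamma\,\ell!\,|W|}\ \le\ \dim A\ \le\
\frac{\bigl((p-1)(q-1)\bigr)^\ell}{\gamma\,\ell!\,|W|}.
\label{Abounds}
\end{equation}

Proposition \ref{main} (i) follows from \eqref{lower} and \eqref{Abounds}.
Since $h^\vee\ge\ell+1$, we have $n+\ell-1\le p-1$.
The middle term of \eqref{upper} is thus at most
$\bigl((p-1)(q-1)\bigr)^\ell/(\ell!\,|W|)$, and \eqref{Abounds} gives the second
inequality in \eqref{upper}.

Let us deduce Proposition \ref{cor} from Proposition \ref{main}.
Outside types $A$ and $C$ the table shows that $\gamma\ge2^{\ell/4}$.
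If $p,q\ge13h$, both $n/(p-1)$ and $n'/(q-1)$ exceed $12/13$.
As $(12/13)^8>1/2$, we get $\gamma\varepsilon>1$, which is (a).
In types $A$ and $C$ all $a_i^\vee$ are $1$, so that
$N(a^\vee;n)=\binom{n+\ell-1}{\ell}$.
Moreover $a=(1,\dots,1)$, $z=\ell+1$ in type $A$, and $a=(2,\dots,2,1)$, $z=2$ in
type $C$. The number $N(a;n')/z$ is accordingly
\[
\frac1{\ell+1}\binom{q-1}{\ell}\qquad\mbox{or}\qquad\binom{(q-1)/2}{\ell},
\]
and in both cases it equals $\prod(q-m_i)/(m_i+1)$.
Thus the middle term of \eqref{upper} is $\dim A$, and the surjection
$R\to\gr A$ is bijective. This is (b).
Finally, $p\to\infty$ and $q>n$ force $q\to\infty$, so $\varepsilon\to1$ and (c)
follows.

The constant $13$ is far from optimal.
For $\g=G_2$ and $(p,q)=(7,13)$ we have $n=4$, $n'=8$, and
\eqref{A}, \eqref{lower} give
\[
\dim A=N(1,2;4)\,N(3,2;8)=6\cdot8=48,\qquad \dim R\ge N(2,6;32)=51 .
\]
\medskip

\noindent{\it Remark.}\quad
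The minimal series also contains levels $-h^\vee+p/q$ with $r^\vee>1$ and
$r^\vee\mid q$. By the Feigin--Frenkel duality \cite{FF,AFO}, these give the
$(q/r^\vee,p)$ models of the Langlands dual Lie algebra, which satisfy
\eqref{level}. So no algebra has been left out.
In particular, $C_\ell$ with $\ell\ge3$ has anomalous models with even $q$.
\medskip

\noindent{\it Remark.}\quad
It is shown in \cite{Ar15b} that $A$ is the quantum Hamiltonian reduction of
$A(L_k)$, and that this reduction commutes with passing to the associated graded.
In view of \eqref{R}, if $\W$ is anomalous then
$R(L_k)\to\gr A(L_k)$ is not injective either.
This applies to all the admissible levels in Proposition \ref{cor} (a).

\section{Singular vectors and the $q$-curvature}

\subsection{Reduction modulo $q$}

From now on $q$ is a prime greater than $h$. In particular it does not divide
$|W|$ or $2h^\vee$.
Let $\cO=\Z_{(q)}$, and let $\K$ be an algebraic closure of $\cO/q\cO$.
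We write $\g_\cO$ for the $\cO$-span of the $e_\alpha$ and $\alpha^\vee$, and
$G$ for the adjoint Chevalley group over $\K$.
The Lie algebra of $G$ is $\g_\K=\g_\cO\otimes\K$, and the form $(\ ,\ )$ is
nondegenerate on it.

The level $k$ has a pole at $q$. Reduction modulo $q$ therefore resembles the
classical limit $k\to\infty$, in which $V^k$ becomes the ring of functions on
connections on the disc \cite{FBZ}.
To make this precise, put $\hat y_m=q\,y_m$, and let $\cV\subset V^k$ be the
$\cO$-span of the vectors obtained by applying the modes
$\hat y_{-m}$ ($y\in\g_\cO$, $m\ge1$) to the vacuum $\vac$. We have
\[
[x_m,\hat y_l]=\widehat{[x,y]}_{m+l}+qk\,m\,(x,y)\,\delta_{m+l,0},
\qquad qk\equiv p\pmod q .
\]
It follows that the modes $x_m$ with $x\in\g_\cO$, $m\ge0$ preserve $\cV$, so
that the corresponding $\hat x_m$ act by $0$ on $\cV\otimes\K$.
The modes $\hat y_{-m}$ commute modulo $q$.
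By the PBW theorem, $\cV\otimes\K$ is thus the ring of polynomial functions of
\[
X(t)=\sum_{j\ge0}X_jt^j\in\g_\K[t],\qquad\mbox{where}\quad
\hat y_{-m}=(y,X_{m-1}).
\]
It is graded by the degree, with $\deg X_j=j+1$, and by the root lattice.

Let $x$ be one of the elements
\begin{equation}
e_\alpha,\qquad
\exp(\ad e_{-\alpha})\,e_\alpha=e_\alpha-\alpha^\vee-e_{-\alpha}.
\label{x}
\end{equation}
These span $\g_\cO$, and $\exp(s\ad x)$ preserves $\g_\cO[s]$.
For $m\ge1$ the operator $\exp(sx_m)$ fixes $\vac$, and
\[
\exp(sx_m)\,\hat y_l\,\exp(-sx_m)
=\sum_{j\ge0}\frac{s^j}{j!}\,\bigl((\ad x)^jy\bigr)^{\wedge}_{jm+l}
+s\,qk\,m\,(x,y)\,\delta_{m+l,0}.
\]
There are no further central terms because $(x,[x,y])=0$.
Hence $\exp(sx_m)$ preserves $\cV[s]$.
For $s\in\K$ it acts on $\cV\otimes\K$ by the substitution
\begin{equation}
X(t)\ \longmapsto\ \exp(-st^m\ad x)\,X(t)+p\,s\,m\,t^{m-1}x .
\label{gauge}
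\end{equation}
This is the gauge transformation $\nabla\mapsto g^{-1}\nabla g$ of the connection
\[
\nabla=p\,\partial_t+\ad X(t)
\]
by $g=\exp(st^m\ad x)$.
We call an element of $\cV\otimes\K$ {\it invariant} if it is fixed by all the
substitutions \eqref{gauge}, with $x$ as in \eqref{x}, $s\in\K$ and $m\ge1$.

\subsection{The singular vector}

The singular vectors of degree $nq$ and weight $n\theta$ form a line, which is
defined over $\Q$. We normalize $v$ so that $v\in\cV$ and $v\notin q\cV$.
Let $X\mapsto X^{[q]}$ denote the restricted $q$-th power map of $\g_\K$.

\begin{prop}\label{symbol}
The polynomial $q^{-nq}F$ has coefficients in $\cO$.
Its reduction modulo $q$ is a nonzero multiple of $(e_\theta,X^{[q]})^n$.
\end{prop}

To prove this, we first show that the invariants of degree $nq$ and weight
$n\theta$ form a space of dimension at most one.
The substitution \eqref{gauge} leaves $X_0,\dots,X_{m-2}$ unchanged and adds
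$psm\,x$ to $X_{m-1}$.
Proceeding in increasing order of $m$, we can therefore achieve
$X_{m-1}=0$ for all $m\le nq$ not divisible by $q$.
A function of degree $nq$ depends only on $X_0,\dots,X_{nq-1}$.
So an invariant of this degree is determined by its restriction to the subspace
just described, and the restriction is a polynomial in the modes
$\hat y_{-q},\hat y_{-2q},\dots$.
Each of its monomials has at most $n$ factors.
The only one of weight $n\theta$ is $(\hat e_{\theta,-q})^n$, which proves our claim.

One such invariant is the reduction $\bar v\ne0$ of $v$, since $x_mv=0$ for $m\ge1$.
Another is supplied by the $q$-curvature of $\nabla$ \cite{Katz}.
As $[\nabla^q,t]=qp\,\nabla^{q-1}=0$, the operator $\nabla^q$ on $\g_\K[t]$ is
$\K[t]$-linear, and we can set
\[
\psi=\tr_{\g_\K}\Bigl(\ad e_\theta\circ\nabla^q\big|_{t=0}\Bigr)\ \in\ \cV\otimes\K .
\]
This function has degree $q$ and weight $\theta$.
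It is invariant, because $g=1$ at $t=0$ in \eqref{gauge}.
For constant $X(t)=X$ we have $\nabla^q=(\ad X)^q=\ad X^{[q]}$, whence
\[
\psi=2h^\vee\,(e_\theta,X^{[q]}).
\]
This is not identically zero: the element $X=\theta^\vee+e_{-\theta}$ is conjugate
to $\theta^\vee$, so $X^{[q]}=X$ and $(e_\theta,X^{[q]})=1$.

We conclude that $\bar v$ is a nonzero multiple of $\psi^n$.
Now $q^{-nq}F$ is obtained from $v$ by replacing $\hat y_{-1}$ with $(y,X)$ and
$\hat y_{-m}$ ($m\ge2$) with $0$.
Its reduction is the restriction of $\bar v$ to constant $X(t)$,
and Proposition \ref{symbol} follows.

\subsection{The upper bound}

We use the following facts about the Kostant section, which hold because $q$ is
a very good prime \cite{Riche}.
The complement $\mathfrak s$ can be chosen over $\cO$.
Every element of $\cS_\K$ has a centralizer of dimension $\ell$ in $\g_\K$.
Finally, $\cS_\K$ maps isomorphically onto the adjoint quotient, so that $f$ is
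its only nilpotent element.
Having dimension $\ell$, the centralizer $\g_\K^f$ is the reduction of
$\g_\cO^f$, and has a basis of heights $-m_1,\dots,-m_\ell$.

Let $J_\cO=J\cap\cO[\g]$, and let $\bar I\subset\K[\cS]$ be the ideal generated
by its image. This ideal is graded for the action \eqref{action}.
In each degree, the cokernel of $J_\cO\to\cO[\cS]$ is a finitely generated
$\cO$-module, whose rank is at most the dimension of its reduction.
So \eqref{R} gives
\begin{equation}
\dim R\ \le\ \dim\K[\cS]/\bar I ,
\label{semi}
\end{equation}
and the same holds degree by degree.
Since $J_\cO$ is stable under the divided powers of the $e_\alpha$, its image
spans a $G$-stable subspace of $\K[\g]$.
By Proposition \ref{symbol} we have
\begin{equation}
(y,X^{[q]})^n\in\bar I\qquad\mbox{for all }y\in G\,e_\theta .
\label{powers}
\end{equation}

The centralizers of the points of $\cS_\K$ form a vector bundle of rank $\ell$.
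Its sections form a graded projective module, which has a homogeneous basis
$Z_1,\dots,Z_\ell$ with
$Z_i(u\cdot X)=u^{m_i}\Ad\rho^\vee(u)\,Z_i(X)$.
Since $X^{[q]}$ commutes with $X$, we can write
\[
X^{[q]}=\sum_{i=1}^\ell\xi_i(X)\,Z_i(X),\qquad
\xi_i\in\K[\cS],\quad\deg\xi_i=q-m_i .
\]
A common zero of the $\xi_i$ is nilpotent, hence equal to $f$.
So they form a regular sequence.
Let $\mathfrak a$ be the ideal they generate.
Each $\mathfrak a^j/\mathfrak a^{j+1}$ is free over $\K[\cS]/\mathfrak a$ on the
monomials of degree $j$ in the $\xi_i$, and the Hilbert series of
$\K[\cS]/\mathfrak a^n$ is
\begin{equation}
\prod_{i=1}^\ell\frac{1-u^{q-m_i}}{1-u^{m_i+1}}
\sum_{\nu_1+\cdots+\nu_\ell<n}u^{\sum_i\nu_i(q-m_i)} .
\label{hilbert}
\end{equation}
Its value at $u=1$ is the middle term of \eqref{upper}.
By \eqref{semi}, it remains to show that $\mathfrak a^n\subset\bar I$ when $n<q$.

We begin by checking, with Kostant's argument \cite{Kos}, that the cyclic element
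$\Lambda=f+e_\theta$ is semisimple in $\g_\K$.
It lies in $\cS_\K$ and differs from $f$, so it is not nilpotent.
If $\zeta\in\K$ is a primitive $h$-th root of unity, then $\Lambda$ belongs to the
$\zeta^{-1}$-eigenspace of $\Ad\rho^\vee(\zeta)$, and so does its semisimple part
$\Lambda_s\ne0$. This eigenspace has the basis
$e_{-\alpha_1},\dots,e_{-\alpha_\ell},e_\theta$.
Any $\ell$ of the corresponding roots are linearly independent.
An element with a vanishing coordinate can therefore be contracted to $0$ by the
maximal torus, and is nilpotent.
Hence no coordinate of $\Lambda_s$ vanishes, and the torus conjugates $\Lambda_s$
to a nonzero multiple of $\Lambda$. Thus $\Lambda$ is semisimple.

The centralizer of $\Lambda$ has dimension $\ell$, so it is a Cartan subalgebra.
As $\g_\K^f$ consists of nilpotent elements, no nonzero element of $\g_\K^f$
commutes with $e_\theta$.
In other words, the vectors $[e_\theta,Z_i(f)]$ are linearly independent.
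Now consider the map
\[
G\longrightarrow\K^\ell,\qquad g\longmapsto c(g),\qquad
c_i(g)=\bigl(g\,e_\theta,\,Z_i(f)\bigr).
\]
Its differential at the identity sends $x$ to the vector with components
$(x,[e_\theta,Z_i(f)])$, and is surjective. So the image of the map is dense.
Since $n<q$, the multinomial coefficients of order $n$ are nonzero in $\K$.
It follows that the powers $\bigl(\sum_ic_i(g)\xi_i\bigr)^n$ span all the
monomials of degree $n$ in the $\xi_i$.

Let $\mathfrak m\subset\K[\cS]$ be the maximal ideal of $f$.
For $y=g\,e_\theta$, the element \eqref{powers} belongs to $\mathfrak a^n$, and
\[
(y,X^{[q]})^n=\Bigl(\sum_i\bigl(y,Z_i(X)\bigr)\,\xi_i\Bigr)^n
\equiv\Bigl(\sum_ic_i(g)\,\xi_i\Bigr)^n\pmod{\mathfrak m\,\mathfrak a^n}.
\]
Therefore $(\bar I\cap\mathfrak a^n)+\mathfrak m\,\mathfrak a^n=\mathfrak a^n$.
The graded Nakayama lemma gives $\mathfrak a^n\subset\bar I$, and the proof of
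Proposition \ref{main} is complete.

Since \eqref{semi} holds in each degree, we see also that \eqref{hilbert} is the
Hilbert series of $R$ in the situation of Proposition \ref{cor} (b).
\medskip

\noindent{\it Remark.}\quad
The hypothesis that $q$ is prime is used in an essential way in this section.
We have not proved \eqref{upper} for composite $q$, and we have not determined
exactly which of the models with small $p$ or $q$ are anomalous.
Proposition \ref{cor} (a) does not depend on this section, and holds for
composite $q$ as well.

\end{document}
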